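\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, mathtools}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
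\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Effective adjunction over affine bases]{Effective adjunction over affine bases and the base varieties of Iitaka fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E30, 14B05, 14D06}

\begin{abstract}
For klt Calabi--Yau fibrations of a given dimension, we show that the moduli part of the canonical bundle formula can be replaced by a boundary with bounded denominators, with almost no change in log discrepancies. This holds over every affine base, and over every projective base after a small twist. As an application, we determine which varieties are the bases of Iitaka fibrations of manifolds of bounded dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: introduction}

All varieties are quasi-projective over $\Cc$, and all divisors have rational coefficients.

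\begin{definition}[Iitaka base]
Let $(X,B)$ be a projective klt pair with $\kappa(K_X+B)\geq 0$. Its \emph{Iitaka base} is
\[
Z=\proj \bigoplus_{k\geq 0} H^0(X,\Oo_X(\lfloor k(K_X+B)\rfloor)).
\]
\end{definition}

Li \cite{Li20} proposed to control these varieties without assuming that the fibers over them are bounded. The link between $X$ and $Z$ is the canonical bundle formula. If $f\colon (X,B)\to Z$ is a fibration with $K_X+B\sim_\Qq 0/Z$, then
\[
K_X+B\sim_\Qq f^*L,\qquad L=K_Z+B_Z+\Mm_Z,
\]
where $B_Z$ is the divisorial part and $\Mm$ is the moduli b-divisor. We write $a(E)$ for the log discrepancy of a divisor $E$ over $Z$ with respect to the generalized pair $(Z,B_Z,\Mm)$. These notions are recalled in Section \ref{sec: preliminaries}.

When $(X,B)$ is projective and klt, Ambro \cite[Theorem 0.2]{Amb05} found a klt pair $(Z,\Delta)$ with $K_Z+\Delta\sim_\Qq L$. His theorem says nothing about the coefficients of $\Delta$, and those are what boundedness arguments need. They would be controlled by the following conjecture of Prokhorov and Shokurov.

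\begin{conjecture}[{Effective adjunction, \cite[Conjecture 7.13.3]{PS09}}]\label{conj: effective adjunction}
The b-divisor $m\Mm$ is base point free for some $m\in\Nn$ depending only on $\dim X$ and the horizontal coefficients of $B$.
\end{conjecture}

Indeed, one could then take $\Delta=B_Z+\frac1mG$, with $G$ the trace of a general member of $|m\Mm|$. We call the existence of such a $\Delta$, with $m$ bounded and $G$ effective and integral, the \emph{boundary form} of the conjecture. This is the form used in \cite[\S 4]{Li20}.

Conjecture \ref{conj: effective adjunction} is known in relative dimension one \cite[Theorem 8.1]{PS09}; for abelian and symplectic fibers, see \cite{EFGMS25}. In general, $\Mm$ is b-semi-ample \cite{BFMT25}, and a bounded multiple of $\Mm$ is b-Cartier \cite{OAI26b, HLS26}. The second fact gives the DCC for Iitaka volumes conjectured in \cite{Li20} (see \cite[Corollary 1.2]{HLS26}). Neither fact bounds the denominators of $\Delta$.

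Our main result provides such a bound, with no assumption on the fibers.

\begin{theorem}\label{thm: main}
Fix $d\in\Nn$, $\ep\in(0,1)$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. Then there are $q,m\in\Nn$, with $q\geq 1/\ep$ and $q\mid m$, which have the following property. Assume that
\begin{enumerate}
\item $(X,B)$ is klt, $\dim X\leq d$, and $f\colon X\to Z$ is a fibration with $K_X+B\sim_\Qq 0/Z$,
\item the horizontal coefficients of $B$ are in $\Ii$, and
\item $Z$ is projective over an affine variety $S$, and $H$ is a Cartier divisor on $Z$ such that $H$ is nef over $S$ and $H-L$ is nef and big over $S$.
\end{enumerate}
Then there is an effective integral divisor $G$ on $Z$ such that, for $\Delta=B_Z+\frac1mG$,
\begin{enumerate}
\item[(a)] $(Z,\Delta)$ is klt and $m(K_X+B+\frac1qf^*H)\sim mf^*(K_Z+\Delta)$,
\item[(b)] $(1-\ep)a(E)\leq a(E,Z,\Delta)\leq(1+\ep)a(E)$ for every divisor $E$ over $Z$, and
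\item[(c)] $a(E,Z,\Delta)=a(E)$ whenever $a(E)\leq 1-\ep$.
\end{enumerate}
\end{theorem}

If $Z$ is affine, then (3) holds with $S=Z$ and $H=0$. So the boundary form of Conjecture \ref{conj: effective adjunction} holds for klt fibrations over affine bases. If $Z$ is projective, it holds up to the term $\frac1qH$, and the constants do not depend on $H$. We do not prove Conjecture \ref{conj: effective adjunction} itself, and we cannot remove $\frac 1qH$ over an arbitrary projective base; see Section \ref{sec: further discussions}.

Theorem \ref{thm: main} comes from an explicit statement on generalized pairs, in which the nef part need not be semi-ample.

\begin{theorem}\label{thm: generalized}
Let $n,q\in\Nn$ with $q\geq2$, and put $m=q(q+1)\cdots(q+n+1)$. Let $(Z,B_Z,\Mm)$ be a generalized klt pair of dimension at most $n$, projective over an affine variety $S$, such that $q\Mm$ is b-Cartier. Put $L=K_Z+B_Z+\Mm_Z$, and let $H$ be as in Theorem \ref{thm: main} (3). Then there is an effective integral divisor $G\sim m(\Mm_Z+\frac1qH)$ such that, for $\Delta=B_Z+\frac1mG$ and every divisor $E$ over $Z$,
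\[
|a(E,Z,\Delta)-a(E)|\leq \frac{a(E)}{q}.
\]
Moreover, $a(E,Z,\Delta)=a(E)$ if $a(E)<\frac{q}{q+n+1}$.
\end{theorem}

The closest earlier results come from the theory of complements. Generalized klt singularities have lc complements of bounded index \cite{Bir19, FM20}, but these need not be klt. Klt complements of bounded index are constructed in \cite{OAI26c} for $\ep$-lc pairs, and there the $\ep$-lc assumption is necessary. In Theorem \ref{thm: generalized}, the coefficients of $B_Z$ are arbitrary and the log discrepancies can be arbitrarily small. This is needed for Iitaka bases, which are not uniformly $\ep$-lc (see Proposition \ref{prop: realization}).

Over a base of Fano type, the twist can be dropped when $-L$ is nef, and lc singularities can be allowed.

\begin{corollary}\label{cor: Fano type}
Fix $d\in\Nn$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. Then there is $m\in\Nn$ with the following property. Let $(X,B)$ be an lc pair of dimension at most $d$, and $f\colon X\to Z$ a fibration with $K_X+B\sim_\Qq0/Z$, such that the horizontal coefficients of $B$ are in $\Ii$. Assume that $Z$ is of Fano type over an affine variety $S$ and that $-L$ is nef over $S$. Then there is an effective integral divisor $G$ such that $(Z,\Delta=B_Z+\frac1mG)$ is lc and
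\[
m(K_X+B)\sim mf^*(K_Z+\Delta).
\]
If $(X,B)$ is klt, then so is $(Z,\Delta)$.
\end{corollary}

The next corollary controls the coefficients in the reduction of Fujino and Mori \cite{FM00} to pairs of general type.

\begin{corollary}\label{cor: Fujino-Mori}
Fix $d\in\Nn$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. Then there is a DCC set $\Jj$ with the following property. Let $(X,B)$ be a projective klt pair of dimension at most $d$ with coefficients in $\Ii$ and $\kappa(K_X+B)\geq0$. Then its Iitaka base $Z$ carries a klt pair $(Z,\Delta)$ with coefficients in $\Jj$, such that $K_Z+\Delta$ is ample and the log canonical rings of $(X,B)$ and $(Z,\Delta)$ have isomorphic Veronese subrings.
\end{corollary}

For manifolds, the restriction on $Z$ obtained in this way is the only one. For $N\in\Nn$, consider the hyperstandard set
\[
\Phi_N=\Big\{1-\frac{j}{Ns}\ \Big|\ s\in\Nn,\ j\in\{1,\dots,N\}\Big\}.
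\]

\begin{theorem}\label{thm: bases}
For a set $\mathfrak Z$ of normal projective varieties of dimension $n$, the following are equivalent.
\begin{enumerate}
\item There is $d$ such that every $Z\in\mathfrak Z$ is the Iitaka base of a smooth projective variety of dimension at most $d$.
\item There are $d,N$ such that every $Z\in\mathfrak Z$ is the Iitaka base of a projective klt pair of dimension at most $d$ with coefficients in $\Phi_N$.
\item There is $N$ such that every $Z\in\mathfrak Z$ carries a klt pair $(Z,\Delta)$ with coefficients in $\Phi_N$.
\end{enumerate}
\end{theorem}

For instance, every projective klt variety of dimension $n\geq1$ is the Iitaka base of a manifold of dimension $2n+2$. In contrast, for every $d$ there is a projective threefold of klt type which is not the Iitaka base of any manifold of dimension at most $d$ (Example \ref{eg: cones}).

\medskip

Here is the idea behind Theorem \ref{thm: generalized}. On a resolution of $Z$, we do not look for regular sections of multiples of $q\Mm+H$. We allow poles along exceptional divisors, of an order prescribed by their log discrepancies, and we consider $n+1$ consecutive multiples at once. If the common fixed part of these sections were too singular, it would produce an lc place. Vanishing and Riemann--Roch would then give a section which does not vanish at that place. The pole orders are chosen so that this new section is one of those we started with, which is a contradiction.

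The use of consecutive multiples is taken from Koll\'ar's effective base point free theorem \cite{Kol93}. The argument that a general member cannot be too singular goes back to work on ladders \cite{Amb99, Kaw00}. What we add is the self-consistent bound on poles. It makes the method work on a resolution, where the boundary has negative coefficients, although $\Mm_Z$ need not be $\Qq$-Cartier.

Section \ref{sec: preliminaries} fixes notation and lists the results that we quote. Section \ref{sec: proof} proves Theorems \ref{thm: main} and \ref{thm: generalized} and the two corollaries. Section \ref{sec: bases} proves Theorem \ref{thm: bases}. Section \ref{sec: further discussions} contains the example, an application to minimal log discrepancies, and the questions left open.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Notation and conventions}
We write $\Nn$ for the positive integers. A fibration is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\Oo_X=\Oo_Z$. For $\Qq$-divisors, $D\sim D'$ means that $D-D'$ is the divisor of a rational function. We write $D\in\Ii$ when the coefficients of $D$ are in $\Ii$. The set $\Phi_N$ satisfies the DCC, contains $\frac1N\Zz\cap[0,1)$, and is contained in $\Phi_{N'}$ when $N\mid N'$.

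A divisor over $W$ is a prime divisor $E$ on a normal variety which is projective and birational over $W$. If $D$ is a $\Qq$-Cartier divisor on any such variety, then $\mult_ED$ is the coefficient of $E$ in the pullback of $D$ to a common model.

The log discrepancy of $E$ with respect to $(W,C)$ is denoted by $a(E,W,C)$. We say that $(W,C)$ is sub-klt (resp. sub-lc) if all log discrepancies are positive (resp. non-negative), and klt (resp. lc) if in addition $C\geq0$. A variety $Z$ is of klt type if some pair $(Z,\Delta)$ is klt. If $Z$ is projective over $S$, it is of Fano type over $S$ if moreover $-(K_Z+\Delta)$ can be taken ample over $S$.

\subsection{Generalized pairs}
Let $Z$ be normal and projective over $S$. Following \cite{BZ16}, a generalized pair $(Z,B_Z,\Mm)$ consists of a divisor $B_Z\geq0$ and a b-divisor $\Mm$ with the following properties. There is a projective resolution $\pi\colon W\to Z$ on which $\Mm$ is determined by a divisor $M$ that is nef over $S$, and $L=K_Z+B_Z+\Mm_Z$ is $\Qq$-Cartier, where $\Mm_Z=\pi_*M$. Write
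\begin{equation}\label{eq: crepant}
K_W+B_W+M=\pi^*L,\qquad a(E)=a(E,W,B_W).
\end{equation}
The generalized pair is klt (resp. lc) if $(W,B_W)$ is sub-klt (resp. sub-lc). Since $B_Z\geq0$, we have $a(E)\leq1$ for every prime divisor $E$ on $Z$. We say that $q\Mm$ is b-Cartier if $W$ can be chosen so that $qM$ is Cartier.

\subsection{Canonical bundle formula}
Let $(X,B)$ be lc, and let $f\colon X\to Z$ be a fibration with $K_X+B\sim_\Qq f^*L$. For a prime divisor $P$ on $Z$, let $t_P$ be the lc threshold of $f^*P$ with respect to $(X,B)$ over the generic point of $P$. Put
\[
B_Z=\sum_P(1-t_P)P,\qquad \Mm_Z=L-K_Z-B_Z.
\]
The same construction on higher models of $Z$ defines $\Mm$. By \cite{Amb04, FG14}, $(Z,B_Z,\Mm)$ is a generalized lc pair, and it is generalized klt if $(X,B)$ is klt.

\begin{theorem}[{\cite[Corollary 1.5 (ii), Theorem 1.6 (i)]{HLS26}; see also \cite{OAI26b}}]\label{thm: denominators}
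Fix $d\in\Nn$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. There is $p\in\Nn$ such that, whenever $\dim X\leq d$ and the horizontal coefficients of $B$ are in $\Ii$, one can choose $L$ in its $\Qq$-linear equivalence class so that $p(K_X+B)\sim pf^*L$ and $p\Mm$ is b-Cartier.
\end{theorem}

The first cited result bounds the index of the generic fiber. Hence $b(K_X+B)\sim bf^*L$ for a bounded $b$ and a suitable $L$. The second bounds the denominators of $\Mm$ for this choice, in terms of $b$ and $d$.

\begin{theorem}[{\cite{OAI26a}, \cite[Theorem 1.1]{HJL26}}]\label{thm: gmm}
A projective klt pair $(X,B)$ with $K_X+B$ pseudo-effective has a good minimal model.
\end{theorem}

The proof of Theorem \ref{thm: generalized} uses neither of these two theorems.

\subsection{Vanishing and non-vanishing}
Besides relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM87}, we need Shokurov's non-vanishing theorem and Kodaira's lemma in the following forms.

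\begin{theorem}[{\cite[Theorem 3.4]{KM98}}]\label{thm: nonvanishing}
Let $(T,\Gamma)$ be sub-klt with $T$ smooth and projective. Let $D$ be a nef Cartier divisor such that $k_0D-(K_T+\Gamma)$ is ample for some $k_0>0$. Then $H^0(T,kD+\lceil-\Gamma\rceil)\neq0$ for $k\gg0$.
\end{theorem}

\begin{lemma}[{cf. \cite[\S 0-3]{KMM87}}]\label{le: Kodaira}
Let $(W,C)$ be sub-klt and projective over an affine variety $S$, and let $A$ be a $\Qq$-Cartier divisor which is nef and big over $S$. Then there are a log resolution $\mu\colon W'\to W$, dominating any given projective birational model, and a divisor $\Theta\geq0$ on $W'$ such that $\mu^*A-\Theta$ is ample over $S$ and $(W',C'+\Theta)$ is sub-klt. Here $K_{W'}+C'=\mu^*(K_W+C)$. We may require the supports of $C'$, $\Theta$ and the pullback of any given $\Qq$-Cartier divisor on that model to form an snc divisor.
\end{lemma}

\section{Proof of Theorem \ref{thm: main} and its corollaries}\label{sec: proof}

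The theorems rest on the following proposition. We first deduce them from it, and then prove it.

\begin{proposition}\label{prop: key}
Let $n,q\in\Nn$ with $q\geq2$, and put $\ell=(q+1)\cdots(q+n+1)$. Let $W$ be a smooth variety of dimension at most $n$, projective over an affine variety $S$. Let $(W,C)$ be sub-klt, with log discrepancies $a(E)$. Let $D$ be a Cartier divisor such that $D$ is nef over $S$ and $D-(K_W+C)$ is nef and big over $S$. Then there is a divisor $G_W\sim\ell D$ such that, for every divisor $E$ over $W$,
\begin{enumerate}
\item $|\mult_EG_W|\leq\ell\, a(E)$,
\item $\mult_EG_W\geq0$ if $a(E)\leq1$, and
\item $\mult_EG_W=0$ if $a(E)<\frac{q}{q+n+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: generalized}]
Use the notation of \eqref{eq: crepant}, with $qM$ Cartier. The Cartier divisor $D=qM+\pi^*H$ is nef over $S$, and
\[
D-(K_W+B_W)=(q+1)M+\pi^*(H-L)
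\]
is nef and big over $S$. Apply Proposition \ref{prop: key} with $C=B_W$, and write $G_W=\ell D+\dv\psi$. Note that $m=q\ell$.

Put $G=\pi_*G_W$. Then $G\sim m\Mm_Z+\ell H$, and $G$ is effective by Proposition \ref{prop: key} (2). Furthermore,
\[
K_W+B_W+\tfrac1mG_W=\pi^*(L+\tfrac1qH)+\tfrac1m\dv\psi.
\]
Pushing forward, we see that $K_Z+\Delta$ is $\Qq$-Cartier and that the left-hand side is its pullback. Therefore
\begin{equation}\label{eq: new discrepancy}
a(E,Z,\Delta)=a(E)-\tfrac1m\mult_EG_W.
\end{equation}
The two assertions now follow from Proposition \ref{prop: key} (1) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $p$ and $L$ as in Theorem \ref{thm: denominators}. Choose a multiple $q$ of $p$ with $q\geq1/\ep$ and $\frac{q}{q+d+1}>1-\ep$. Theorem \ref{thm: generalized} with $n=d$ gives (b) and (c), and (b) shows that $(Z,\Delta)$ is klt. Finally, $m(K_Z+\Delta)\sim m(L+\frac1qH)$ and $p\mid m$, which gives (a).
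\end{proof}

For Proposition \ref{prop: key} we need a version of the usual lifting argument which records the order of poles along all valuations.

\begin{lemma}\label{le: lifting}
Let $W$ be a smooth variety of dimension at most $n$, projective over an affine variety $S$. Let $\Gamma=E_0+\Gamma'$ have snc support, where the coefficients of $\Gamma'$ are less than one, and $E_0$ is either zero or a prime divisor not contained in $\Supp\Gamma'$. Let $D$ be a Cartier divisor, nef over $S$, such that $k_0D-(K_W+\Gamma)$ is ample over $S$ for some $k_0\in\Nn$. Then there are $k\in\{k_0,\dots,k_0+n\}$ and $\varphi\in\Cc(W)^*$ such that
\[
\mult_E(kD+\dv\varphi)>-a(E,W,\Gamma)
\]
for every divisor $E\neq E_0$ over $W$, and $\mult_{E_0}(kD+\dv\varphi)=0$ if $E_0\neq0$.
\end{lemma}

\begin{proof}
Put $R=\lceil-\Gamma'\rceil$, so that $\Gamma=E_0+\{\Gamma'\}-R$. For $k\geq k_0$, we have
\begin{equation}\label{eq: adjoint}
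kD+R=K_W+E_0+\{\Gamma'\}+\big(kD-(K_W+\Gamma)\big),
\end{equation}
and the last term is ample over $S$.

Let $T=E_0$ if $E_0\neq0$, and $T=W$ otherwise. Let $T_s$ be a general fiber of $T$ over its image in $S$. By \eqref{eq: adjoint}, adjunction and Kawamata--Viehweg vanishing,
\[
h^0(T_s,(kD+R)|_{T_s})=\chi(T_s,(kD+R)|_{T_s})\qquad\text{for } k\geq k_0.
\]
The right-hand side is a polynomial in $k$ of degree at most $n$. It is not the zero polynomial, by Theorem \ref{thm: nonvanishing} applied to a component of $(T_s,\Gamma'|_{T_s})$. So it is non-zero at some $k\in\{k_0,\dots,k_0+n\}$. We may assume that $s$ was chosen so that base change holds for these finitely many values of $k$. As $S$ is affine, we get $H^0(T,(kD+R)|_T)\neq0$.

If $E_0\neq0$, then $H^1(W,kD+R-E_0)=0$ by \eqref{eq: adjoint} and relative vanishing, so sections lift from $E_0$ to $W$. In both cases, there is $\varphi\in\Cc(W)^*$ such that $kD+R+\dv\varphi$ is effective, and does not contain $E_0$ when $E_0\neq0$. Since $E_0\not\subset\Supp R$, this gives the last assertion.

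For $E\neq E_0$, we have $a(E,W,E_0+\{\Gamma'\})>0$. Hence
\[
a(E,W,\Gamma)=a(E,W,E_0+\{\Gamma'\})+\mult_ER>\mult_ER\geq-\mult_E(kD+\dv\varphi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: key}]
Throughout the proof, $k$ ranges over $\{q+1,\dots,q+n+1\}$.

\medskip

\noindent Step 1. The allowed poles.

For a divisor $E$ over $W$, define the integer
\[
P(E)=\max\{0,\lceil(q+1)(a(E)-1)\rceil\}.
\]
Then $P(E)=0$ if $a(E)\leq1$, and $a(E)-1\leq\frac{P(E)}{q+1}\leq a(E)$. The first of these inequalities is equivalent to
\begin{equation}\label{eq: self-consistent}
a(E)+\frac{q}{q+1}P(E)\leq P(E)+1.
\end{equation}
Let
\[
V_k=\{\varphi\in\Cc(W)^*\mid\mult_E(kD+\dv\varphi)\geq-P(E)\text{ for all $E$ over $W$}\}\cup\{0\}.
\]
Only finitely many prime divisors $E\subset W$ have $P(E)\neq0$. Thus $V_k$ is an $\Oo(S)$-submodule of $H^0(W,kD+\sum_{E\subset W}P(E)E)$, and so it is finitely generated.

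We claim that some $V_k$ is non-zero. Apply Lemma \ref{le: Kodaira} to $A=D-(K_W+C)$. Then apply Lemma \ref{le: lifting} on $W'$, with $\Gamma=C'+\Theta$, $E_0=0$ and $k_0=q+1$. We obtain $k$ and $\varphi$ such that, for all $E$,
\[
\mult_E(kD+\dv\varphi)>-a(E)\geq-P(E)-1.
\]
The left-hand side is an integer, so $\varphi\in V_k$.

\medskip

\noindent Step 2. The common fixed part.

Choose finitely many generators $\varphi$ of each $V_k$, and let $V$ be the $\Cc$-span of all the functions $\varphi^{\ell/k}$. It defines a finite-dimensional system of divisors $\ell D+\dv\psi$, $0\neq\psi\in V$, which need not be effective. Take $\mu\colon W'\to W$, $C'$ and $\Theta$ as in Lemma \ref{le: Kodaira}, now requiring that $\mu$ resolves this system. Put $D'=\mu^*D$. Then
\[
\{\ell D'+\dv\psi\mid0\neq\psi\in V\}=\ell F+\mathfrak d,
\]
where $F$ is a $\Qq$-divisor and $\mathfrak d$ is a base point free linear system. We may assume that the supports of $C'$, $\Theta$ and $F$ form an snc divisor.

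As $\mathfrak d$ is free, $D'-F$ is nef over $S$. For the same reason, and because functions on $S$ are regular on $W$, we have for every $E$ over $W$
\begin{equation}\label{eq: F}
\mult_EF=\min\Big\{\frac1k\mult_E(kD+\dv\varphi)\ \Big|\ q+1\leq k\leq q+n+1,\ 0\neq\varphi\in V_k\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq: lower bound}
\mult_EF\geq-\frac{P(E)}{q+1}\geq-a(E).
\end{equation}

\medskip

\noindent Step 3. The pair $(W',C'+qF)$ is sub-lc.

Suppose not, so that some coefficient of $C'+qF$ exceeds one. Let $c$ be the largest number such that all coefficients of
\[
\Gamma=C'+\Theta+cF
\]
are at most one. Then $0<c<q$. Ampleness is an open condition, so we may add to $\Theta$ a small general effective divisor supported on $\Supp F$. Hence we may assume that exactly one component $E_0$ of $\Gamma$ has coefficient one. Since $(W',C'+\Theta)$ is sub-klt, $\mult_{E_0}F>0$.

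The divisor
\[
(q+1)D'-(K_{W'}+\Gamma)=(D'-K_{W'}-C'-\Theta)+(q-c)D'+c(D'-F)
\]
is ample over $S$. Let $k$ and $\varphi$ be given by Lemma \ref{le: lifting} with $k_0=q+1$. For $E\neq E_0$, the inequalities \eqref{eq: lower bound} and \eqref{eq: self-consistent} give
\[
\begin{split}
\mult_E(kD+\dv\varphi)&>-a(E)+\mult_E\Theta+c\mult_EF\\
&\geq-a(E)-\frac{q}{q+1}P(E)\geq-P(E)-1.
\end{split}
\]
By integrality, $\mult_E(kD+\dv\varphi)\geq-P(E)$. Also $\mult_{E_0}(kD+\dv\varphi)=0$. Therefore $\varphi\in V_k$, and \eqref{eq: F} gives $\mult_{E_0}F\leq0$. This is a contradiction.

We have shown that, for all $E$ over $W$,
\begin{equation}\label{eq: upper bound}
\mult_EF\leq\frac{a(E)}{q}.
\end{equation}

\medskip

\noindent Step 4. A general member.

Let $G_W=\ell D+\dv\psi$ for a general $\psi\in V$. Then $\mu^*G_W=\ell F+Q$ with $Q\in\mathfrak d$ general. By Bertini's theorem, $(W',C'+Q)$ is sub-lc. So $0\leq\mult_EQ\leq a(E)$ for all $E$. Together with \eqref{eq: lower bound} and \eqref{eq: upper bound}, this gives
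\[
-\ell\,a(E)\leq\mult_EG_W\leq\Big(\frac{\ell}{q}+1\Big)a(E)\leq\ell\,a(E),
\]
which is (1).

If $a(E)\leq1$, then $P(E)=0$. Hence $\mult_EF\geq0$, and (2) follows.

Finally, assume that $a(E)<\frac{q}{q+n+1}$. The integer $\mult_EQ$ lies in $[0,1)$, so it is zero. By \eqref{eq: upper bound}, $0\leq\mult_EF<\frac{1}{q+n+1}$. By \eqref{eq: F}, $\mult_EF\in\frac1k\Zz$ for some $k\leq q+n+1$. So $\mult_EF=0$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: Fano type}]
Take $p$ and $L$ as in Theorem \ref{thm: denominators}. Put $q=2p$, $\ell=(q+1)\cdots(q+d+1)$ and $m=q\ell$. Use the notation of \eqref{eq: crepant}, with $qM$ Cartier. Let $(Z,B_0)$ be klt with $-(K_Z+B_0)$ ample over $S$, and write $K_W+C_0=\pi^*(K_Z+B_0)$.

For rational $u\in(0,1)$, put $C_u=(1-u)B_W+uC_0$. Then $(W,C_u)$ is sub-klt, $\pi_*C_u\geq0$, and
\[
qM-(K_W+C_u)=(q+1-u)M-(1-u)\pi^*L-u\pi^*(K_Z+B_0)
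\]
is nef and big over $S$. By Proposition \ref{prop: key} (1) and (2), there is $0\neq\psi_u\in H^0(Z,m\Mm_Z)$ such that, for all $E$,
\begin{equation}\label{eq: psi u}
\mult_E(mM+\dv\psi_u)\leq\ell\,a(E,W,C_u).
\end{equation}

Let $V$ be the $\Cc$-span of finitely many generators of the $\Oo(S)$-module $H^0(Z,m\Mm_Z)$. On a suitable log resolution, the divisors $mM+\dv\psi$, $0\neq\psi\in V$, form a system $F_0+\mathfrak d$ with $\mathfrak d$ free. For each $E$, $\mult_EF_0$ is at most the left-hand side of \eqref{eq: psi u}. Letting $u\to0$, we get $\mult_EF_0\leq\ell\,a(E)$.

Take $G_W=mM+\dv\psi$ with $\psi\in V$ general, and $G=\pi_*G_W\geq0$. As in Step 4 above, $\mult_EG_W\leq(\ell+1)a(E)$. Formula \eqref{eq: new discrepancy} still holds, so
\[
a(E,Z,\Delta)\geq\Big(1-\frac{\ell+1}{m}\Big)a(E).
\]
Since $\ell+1<m$ and $m(K_Z+\Delta)\sim mL$, all the assertions follow.
\end{proof}

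\begin{proof}[Proof of Corollary \ref{cor: Fujino-Mori}]
By Theorem \ref{thm: gmm}, we may replace $(X,B)$ by a good minimal model. Then there is a fibration $f\colon X\to Z$ with $K_X+B\sim_\Qq f^*L$ and $L$ ample. By the ACC for lc thresholds \cite[Theorem 1.1]{HMX14}, the coefficients of $B_Z$ lie in a DCC set $\Jj_0\ni0$ depending only on $d$ and $\Ii$.

Choose $r\geq2$ with $rL$ Cartier, and apply Theorem \ref{thm: main} with $\ep=\frac12$, $S$ a point and $H=rL$. Then $K_Z+\Delta\sim_\Qq(1+\frac rq)L$, which gives the statement on Veronese subrings. The coefficients of $\Delta$ lie in the DCC set $\Jj=(\Jj_0+\frac1m\Zz_{\geq0})\cap[0,1]$, which does not depend on $r$.
\end{proof}

\section{Proof of Theorem \ref{thm: bases}}\label{sec: bases}

One direction of the theorem follows from Theorem \ref{thm: main}. The other is the following construction, which we prove afterwards.

\begin{proposition}\label{prop: realization}
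Let $(Z,\Delta)$ be a projective klt pair of dimension $n\geq1$ with $\Delta\in\Phi_N$, where $N\geq3$. Then $Z$ is the Iitaka base of a smooth projective variety of dimension $2n+N-1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: bases}]
We may assume $n\geq1$. Clearly (1) implies (2). Since $\Phi_N\subset\Phi_{3N}$, Proposition \ref{prop: realization} shows that (3) implies (1).

Assume (2), and let $Z\in\mathfrak Z$. By Theorem \ref{thm: gmm}, there is a fibration $f\colon(X,B)\to Z$ such that $(X,B)$ is klt, $\dim X\leq d$, $B\in\Phi_N$ and $K_X+B\sim_\Qq0/Z$. Take $p$ and $L$ as in Theorem \ref{thm: denominators}, and put $N_1=N\cdot p!$.

We first check that $B_Z\in\Phi_{N_1}$. Let $P$ be a prime divisor on $Z$. Let $Q$ be a component of $f^*P$ over the generic point of $P$, with multiplicity $e$, and write $\mult_QB=1-\frac{j}{Ns}$ with $1\leq j\leq N$. By the definition of $t_P$,
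\[
0<et_P\leq\frac{j}{Ns}.
\]
Compare the coefficients of $Q$ in $p(K_X+B)\sim pf^*(K_Z+B_Z+\Mm_Z)$. As $p\Mm_Z$ is integral, we get $et_P-\frac{j}{Ns}\in\frac1p\Zz$. If $s>p$, then $\frac{j}{Ns}<\frac1p$, so $t_P=\frac{j}{Nse}$. If $s\leq p$, then $et_P\in\frac{1}{N_1}\Zz\cap(0,1]$. In both cases $1-t_P\in\Phi_{N_1}$.

Now apply Theorem \ref{thm: main} with $\ep=\frac12$, $S$ a point and $H$ sufficiently ample. We get a klt pair $(Z,\Delta=B_Z+\frac1mG)$, where $m$ depends only on $d$ and $N$. If $\mult_PB_Z\geq\frac12$, then $\mult_P\Delta=\mult_PB_Z$ by Theorem \ref{thm: main} (c). Otherwise $\mult_PB_Z\in\frac1{N_1}\Zz$, so $\mult_P\Delta\in\frac{1}{N_1m}\Zz\cap[0,1)$. Hence $\Delta\in\Phi_{N_1m}$, which proves (3).
\end{proof}

The proof of Proposition \ref{prop: realization} combines standard devices. Kawamata's covering trick \cite{Kaw81} and a free action on an abelian variety turn the coefficients close to one into multiple fibers. The remaining coefficients lie in $\frac1N\Zz$, and they are absorbed by a twisted family of Fermat hypersurfaces. We begin with the latter.

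\begin{lemma}\label{le: Fermat}
Let $(T,\Delta_T)$ be a projective klt pair, and $L_T$ a Cartier divisor with $N(K_T+\Delta_T)\sim NL_T$ for some $N\geq3$. Then there is a smooth projective variety $X$ of dimension $\dim T+N-2$ whose canonical ring is $\bigoplus_{k\geq0}H^0(T,kL_T)$.
\end{lemma}

\begin{proof}
Let $\mu\colon Y\to T$ be a log resolution, and write $K_Y+\Delta_Y=\mu^*(K_T+\Delta_T)$. Put $\Gamma=\{\Delta_Y\}$ and $L_Y=\mu^*L_T-\lfloor\Delta_Y\rfloor$. The divisor $-\lfloor\Delta_Y\rfloor$ is effective and exceptional, so $L_Y$ and $L_T$ have the same section ring. Let $J=\Oo_Y(L_Y-K_Y)$. Since $N(L_Y-K_Y)\sim N\Gamma$, there is $\sigma\in H^0(Y,J^N)$ with divisor $N\Gamma$.

Consider the $\Pp^{N-1}$-bundle
\[
\proj_Y\operatorname{Sym}\big(\Oo_Y\oplus(J^{-1})^{\oplus(N-1)}\big).
\]
It has coordinates $x_0\in H^0(\Oo(1))$ and $x_1,\dots,x_{N-1}\in H^0(\Oo(1)\otimes J)$. Let $h\colon X_0\to Y$ be the hypersurface
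\[
\sigma x_0^N+x_1^N+\dots+x_{N-1}^N=0.
\]
As $N\geq3$, we have $h_*\Oo_{X_0}=\Oo_Y$. By adjunction,
\[
\omega_{X_0}\simeq h^*(\omega_Y\otimes J^{-(N-1)}\otimes J^N)=h^*\Oo_Y(L_Y).
\]

It remains to show that $X_0$ has canonical singularities, for then any projective resolution $X$ of $X_0$ will do. The singular locus of $X_0$ lies in $\{\sigma=x_1=\dots=x_{N-1}=0\}$, which has codimension at least $N-1\geq2$. So $X_0$ is normal. Near a point of this set, $X_0$ is a cyclic cover of degree $N$ of a smooth variety, branched along the reduced divisor of
\[
v=\sigma+x_1^N+\dots+x_{N-2}^N.
\]
Since $(Y,\Gamma)$ is klt, $\lct(\sigma)>\frac1N$. The Thom--Sebastiani formula \cite[Proposition 8.21]{Kol97} gives
\[
\lct(v)=\min\Big\{1,\lct(\sigma)+\frac{N-2}{N}\Big\}>1-\frac1N.
\]
Hence $X_0$ is klt by \cite[Proposition 5.20]{KM98}. Being Gorenstein, it is canonical.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: realization}]
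We construct a pair to which Lemma \ref{le: Fermat} applies.

\medskip

\noindent Step 1. An abelian cover of $Z$.

Fix a canonical divisor $K_Z$ and put $D=N(K_Z+\Delta)$. Choose $r\geq2$ with $rD$ Cartier, and a very ample divisor $H$ with $rH-rD$ very ample. Take general members $R_0,\dots,R_n\in|rH-rD|$ and $Q\in|(N-1)H|$. Then $R_0\cap\dots\cap R_n=\emptyset$. Put
\[
\Delta^\sharp=\Delta+\Big(1-\frac1r\Big)\sum_{i=0}^nR_i+\frac{1}{Nr}R_0+\frac1NQ.
\]
By Bertini's theorem, $(Z,\Delta^\sharp)$ is klt.

Choose $g_i\in\Cc(Z)$ with $\dv g_i=R_i+rD-rH$. Let $\rho\colon Z'\to Z$ be the normalization of $Z$ in $\Cc(Z)(y_0,\dots,y_n)$, where $y_i^r=g_i$. The function $g_i$ has order one along $R_i$ and order zero along the other $R_j$. So $\rho$ is Galois with group $\Pi\simeq(\Zz/r)^{n+1}$. Its ramification index is $r$ along each $R_i$. Along any other prime divisor $P$, it is the denominator $e_P$ of $\mult_PD$.

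With $R_i'=\frac1r\rho^*R_i$, we have
\begin{equation}\label{eq: y}
\dv y_i=R_i'+\rho^*D-\rho^*H.
\end{equation}
Every point of $Z'$ lies outside some $R_i'$, so \eqref{eq: y} shows that $\rho^*D$ is Cartier. Using \eqref{eq: y} again, every $R_i'$ is Cartier.

Write $K_{Z'}+\Delta'=\rho^*(K_Z+\Delta^\sharp)$. The coefficient of $\Delta'$ is $\frac1N$ over $R_0$ and $Q$, and it is zero over $R_1,\dots,R_n$. Let $P$ be any other prime divisor, with $\mult_P\Delta=1-\frac{j}{Ns}$ and $1\leq j\leq N$. Then $e_P$ divides $s$, and the coefficient of $\Delta'$ over $P$ is $1-\frac{e_Pj}{Ns}\geq0$. Thus $(Z',\Delta')$ is klt by \cite[Proposition 5.20]{KM98}.

Consider the $\Pi$-invariant Cartier divisor
\[
L'=\rho^*H+(r-1)\sum_iR_i'=\rho^*\Big(H+\Big(1-\frac1r\Big)\sum_iR_i\Big).
\]
By \eqref{eq: y} for $i=0$,
\begin{equation}\label{eq: L'}
N(K_{Z'}+\Delta')=\dv y_0+\rho^*(H+Q)+N(r-1)\sum_iR_i'\sim NL'.
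\end{equation}

\medskip

\noindent Step 2. A free quotient.

Let $A$ be a product of $n+1$ elliptic curves, and embed $\Pi$ in $A$ as a group of translations. The diagonal action of $\Pi$ on $Z'\times A$ is free. Let $T$ be the quotient. It has dimension $2n+1$, and it comes with a fibration $\tau\colon T\to Z$ and a morphism $\alpha\colon T\to A/\Pi$.

The pullbacks of $\Delta'$ and $L'$ to $Z'\times A$ descend to a klt boundary $\Delta_T$ and a Cartier divisor $L_0$ on $T$. Moreover, $L_0$ is the pullback by $\tau$ of an ample $\Qq$-divisor. By \eqref{eq: L'}, the divisor $N(K_T+\Delta_T)-NL_0$ is Cartier and becomes principal on $Z'\times A$. Its line bundle is therefore defined by a character of $\Pi$.

The same character defines a torsion class $\chi\in\Pic^0(A/\Pi)$. Since $Z'\times A=T\times_{A/\Pi}A$, we have
\[
N(K_T+\Delta_T)-NL_0\sim\alpha^*\chi.
\]
Choose $\chi'\in\Pic^0(A/\Pi)$ with $N\chi'\sim\chi$, and put $L_T=L_0+\alpha^*\chi'$. Then $N(K_T+\Delta_T)\sim NL_T$. As $\chi'$ is torsion, $L_T\sim_\Qq L_0$, and so
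\[
\proj\bigoplus_{k\geq0}H^0(T,kL_T)\simeq Z.
\]
Lemma \ref{le: Fermat} now gives a manifold of dimension $2n+N-1$ with Iitaka base $Z$.
\end{proof}

\section{Further discussions}\label{sec: further discussions}

By Proposition \ref{prop: realization}, each single projective variety of klt type is the Iitaka base of a manifold. Surfaces of klt type are $\Qq$-factorial, hence klt, so they all occur in dimension six. For threefolds there is no such bound.

\begin{example}\label{eg: cones}
Let $Y$ be a smooth del Pezzo surface of degree one. For an ample Cartier divisor $A$ on $Y$, let $Z_A$ be the normal projective cone over $(Y,A)$. For a small rational $\delta>0$, there is a klt pair $(Y,\Delta_Y)$ with $K_Y+\Delta_Y\sim_\Qq-\delta A$. Hence $Z_A$ is of klt type \cite[Lemma 3.1]{Kol13}. We claim that for every $N\geq2$, some $Z_A$ has no klt boundary with coefficients in $\Phi_N$. By Theorem \ref{thm: bases}, the $Z_A$ are then not all Iitaka bases of manifolds of bounded dimension.

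Suppose that $(Z_A,\Delta)$ is klt with $\Delta\in\Phi_N$. The natural resolution of the vertex has exceptional divisor $Y$, with normal bundle $-A$ and log discrepancy $a>0$. Adjunction gives
\[
-K_Y\equiv aA+\sum_id_iC_i,
\]
where the $C_i$ are non-zero effective integral divisors and the $d_i$ are non-zero elements of $\Phi_N$. Intersecting with $-K_Y$, we get $\sum_id_i(-K_Y\cdot C_i)<1$.

As $d_i\geq\frac1N$, there are fewer than $N$ terms and each $C_i$ has degree less than $N$. So only finitely many numerical classes $C_i$ can occur. At most one $d_i$ is $\geq\frac12$, and all the others lie in $\frac1N\Zz$. Hence the class of $A$ lies in a finite union, depending only on $N$, of subspaces of dimension at most two in $N^1(Y)_\Rr\simeq\Rr^9$. Any ample $A$ outside this union proves the claim.
\end{example}

Theorem \ref{thm: generalized} also shows that small minimal log discrepancies of generalized pairs, studied in \cite{CGN21}, already occur for ordinary pairs.

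\begin{corollary}\label{cor: mld}
Fix $n,p\in\Nn$, $\ep\in(0,1)$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. Then there is a DCC set $\Jj$ with the following property. Let $(Z,B_Z,\Mm)$ be a generalized klt pair of dimension $n$, with $B_Z\in\Ii$ and $p\Mm$ b-Cartier, whose minimal log discrepancy at a point $z$ is less than $1-\ep$. Then near $z$ there is a klt pair $(Z,\Delta)$, with $\Delta\in\Jj$, which has the same minimal log discrepancy at $z$.
\end{corollary}

\begin{proof}
Choose a multiple $q$ of $p$ with $\frac{q-1}{q+n+1}\geq1-\ep$. Apply Theorem \ref{thm: generalized} on an affine neighborhood of $z$, with $H=0$. If $a(E)<\frac{q}{q+n+1}$, then the log discrepancy of $E$ does not change. Otherwise both $a(E)$ and $a(E,Z,\Delta)$ are at least $\frac{q-1}{q+n+1}\geq1-\ep$. So the two minima agree, and we can take $\Jj=((\Ii\cup\{0\})+\frac1m\Zz_{\geq0})\cap[0,1]$.
\end{proof}

We close with what is not proved here.

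First, the divisor $G_W$ of Proposition \ref{prop: key} may have poles along divisors with $a(E)>1$. It therefore does not give a member of the b-linear system $|m\Mm|$, and we do not obtain Conjecture \ref{conj: effective adjunction}, even over affine bases.

Second, we do not know the boundary form over an arbitrary projective base without the twist. The twist cannot be dropped from Theorem \ref{thm: generalized}, as a non-torsion line bundle of degree zero on a curve shows. Removing it from Theorem \ref{thm: main} would need more information on $\Mm$ than nefness and bounded denominators. Because the twist has to be Cartier, we also do not bound the degrees of the Veronese subrings in Corollary \ref{cor: Fujino-Mori}.

Third, for lc pairs over an affine base, Corollary \ref{cor: Fano type} covers only the case where $Z$ is of klt type.

\end{document}
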